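\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title[Optimal Localization in Large Subspaces]{Optimal Localization of Quasimodes in Large Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\em Abstract:} We determine how large a space of quasimodes on a compact negatively curved manifold can be while satisfying QUE. Consider the $N$-dimensional space spanned by the eigenfunctions of frequency in $[r-w,r+w]$, where $K_0/\log r\leq w\lesssim 1$. It has subspaces of codimension $k$ satisfying QUE if and only if $w\log\frac{N}{k+1}\to 0$. For windows of constant width, every subspace of relative dimension $\theta$ contains quasimodes that put mass at least $\theta$ on a single geodesic, and this constant is optimal. For $1/\log r\ll w\ll 1$ we find exactly which limit measures occur in every subspace of a given codimension. In logarithmic windows we increase the known weight of a scar, and show that scars persist in all subspaces of polynomially small relative codimension.
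\medskip

\section{Introduction}

Let $M$ be a compact connected manifold of dimension $n\geq 2$ and negative sectional curvature. Write $g^t$ for the geodesic flow on $X=S^*M$, and $L$ for the Liouville probability measure. Rudnick and Sarnak \cite{RS} conjectured that high-energy Laplace eigenfunctions on $M$ equidistribute with respect to $L$, a property known as Quantum Unique Ergodicity (QUE). Large multiplicities are a possible obstruction, as the example of cat maps shows \cite{FNDB}. One way to measure how much degeneracy QUE can tolerate is to replace eigenspaces by spaces of quasimodes.

Put $P=\sqrt{-\Delta}$, and let $S_w(r)$ be the span of the eigenfunctions of $P$ with eigenvalue in $[r-w,r+w]$. We take $r_j\to\infty$ and a bounded sequence of widths $w_j>0$, and consider subspaces
$$\cS_j\subset S_{w_j}(r_j)\quad\text{of codimension}\quad k_j<N_j:=\dim S_{w_j}(r_j).$$
Each unit vector $\psi_j\in\cS_j$ has a {\bf microlocal lift} $\mu_{\psi_j}$, which is a measure on $X$ (see section~\ref{calculus}). The weak-* limit points of such sequences of lifts are the {\bf quantum limits} of $\{\cS_j\}$. We say that $\{\cS_j\}$ {\bf satisfies QUE} if $L$ is its only quantum limit.

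For hyperbolic surfaces and $w_j=C$, Brooks \cite{B1} proved that any subspaces of dimension $cr_j$ contain quasimodes whose limits give positive mass to a set of codimension $1$. In the other direction, the joint quasimodes of Brooks--Lindenstrauss \cite{BL} provide spaces of dimension $o(r_j)$ satisfying QUE on congruence surfaces. Later work of Brooks \cite{B2}, Eswarathasan--Nonnenmacher \cite{EN} and Eswarathasan--Silberman \cite{ES} produced quasimodes of width $\asymp 1/\log r$ that charge a closed geodesic. These constructions are free to use the entire window, and do not address a subspace given in advance.

We show that both phenomena, and the whole range between them, are governed by the single quantity
$$\kappa_j:=w_j\log\frac{N_j}{k_j+1}.$$

\begin{Theorem}\label{threshold}
There is a constant $K_0=K_0(M)$ with the following property. Let $w_j\geq K_0/\log r_j$ be bounded, and let $0\leq k_j<N_j$ be integers. Then subspaces $\cS_j$ of codimension $k_j$ satisfying QUE exist if and only if $\kappa_j\to 0$.

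Moreover, suppose that $w_j\to0$ and $\liminf\kappa_j>0$, and let $\gamma$ be any closed geodesic. Then any subspaces of codimension $k_j$ contain unit vectors $\psi_j$ such that every limit point of $\mu_{\psi_j}$ gives positive mass to $\gamma$.
\end{Theorem}

For constant width, $\kappa_j\to 0$ means $\dim\cS_j=o(N_j)$. For logarithmic width it means $k_j\geq N_jr_j^{-o(1)}$. The next two theorems say exactly how much localization is forced beyond the threshold.

\begin{Theorem}\label{fixed}
Suppose that $w_j\to C>0$ and $(N_j-k_j)/N_j\to\theta$.

(a) If $\theta>0$, any subspaces $\cS_j$ of codimension $k_j$ contain unit vectors $\psi_j$ such that every limit point of $\mu_{\psi_j}$ gives mass at least $\theta$ to a single orbit of $g^t$. If each $\cS_j$ is spanned by eigenfunctions, this orbit can be prescribed arbitrarily.

(b) There are subspaces of codimension $k_j$ whose quantum limits give mass at most $\theta$ to every $L$-null set. If $\theta=0$, they can be chosen to satisfy QUE.
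\end{Theorem}

In the setting of \cite{B1} we have $\theta=\pi c/(C\,\mathrm{Area}(M))$. (The spectral parameter used there differs from ours by $O(1/r_j)$, which the hypothesis $w_j\to C$ allows.) So the set of codimension $1$ is replaced by one geodesic, and the unspecified positive mass by the best possible constant.

When $w_j\to 0$, quantum limits belong to the set $\cM$ of invariant probability measures. Let $J=\frac{d}{dt}\big|_{t=0}\log\det dg^t|_{E^u}$ be the infinitesimal unstable Jacobian, and set
$$I(\nu)=\nu(J)-h_{KS}(\nu)\qquad(\nu\in\cM).$$
This function is affine, lower semicontinuous and non-negative, and it vanishes only at $L$ \cite{BR}. For the invariant measure $\nu_\gamma$ on a closed geodesic, $I(\nu_\gamma)$ is the sum $\lambda_\gamma$ of the positive Lyapunov exponents of $\gamma$. Write $\hat f(\xi)=\int f(s)e^{-is\xi}ds$, and let $PW$ be the space of $f\in L^2(\mathbb{R})$ with $\supp\hat f\subset[-1,1]$. Define $\cM_\kappa$ to be the closed convex hull of the measures
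\begin{equation}\label{generators}
\int_{\mathbb{R}}|f(s)|^2\,\nu_s\,ds,\qquad f\in PW,\quad \|f\|_2=1,\quad\int_{\mathbb{R}} I(\nu_s)\,ds\leq\kappa,
\end{equation}
where $s\mapsto\nu_s\in\cM$ is measurable. Finally, let
$$\Lambda(\ell)=\max\Big\{\int_{-\ell/2}^{\ell/2}|f|^2 : f\in PW,\ \|f\|_2=1\Big\}$$
be the top prolate spheroidal eigenvalue \cite{SP}. It is continuous, and $\Lambda(\ell)=\ell/\pi+O(\ell^3)$ as $\ell\to0$.

\begin{Theorem}\label{shrinking}
Suppose that $w_j\to0$, $w_j\log r_j\to\infty$ and $\kappa_j\to\kappa\in(0,\infty)$.

(a) For any subspaces $\cS_j$ of codimension $k_j$ and any $\mu\in\cM_\kappa$, there are unit vectors $\psi_j\in\cS_j$ with $\mu_{\psi_j}\to\mu$.

(b) There are subspaces of codimension $k_j$ whose set of quantum limits is exactly $\cM_\kappa$.

(c) For every closed geodesic $\gamma$ we have $\max_{\mu\in\cM_\kappa}\mu(\gamma)=\Lambda(\kappa/\lambda_\gamma)$.
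\end{Theorem}

The upper bound in (c) uses the recent proof of the Donoho--Stark conjecture by Abreu and Speckbacher \cite{AS}. Nothing else in the paper depends on it. The same function $\Lambda$ gives a lower bound in logarithmic windows with an arbitrary constant, if the center may be moved slightly.

\begin{Theorem}\label{logscale}
Let $\gamma$ be a closed geodesic with largest Lyapunov exponent $\lambda$. Fix $K>0$, $0<\beta\leq1$ and $\epsilon>0$, and put $w_j=K/\log r_j$. There are centers $r_j'=r_j+O(1/\log r_j)$ such that any subspaces of $S_{w_j}(r_j')$ of codimension at most $r_j^{(n-1)(1-\beta)}$ contain, for large $j$, unit vectors $\psi_j$ for which every limit point $\mu$ of $\mu_{\psi_j}$ satisfies
$$\mu(\gamma)\geq\Lambda(K\beta/\lambda)-\epsilon.$$
\end{Theorem}

For the full window ($\beta=1$) and small $K$, this gives the weight $\frac{K}{\pi\lambda}+O(K^3)$ in every dimension. The weight obtained in \cite{EN}, which treats hyperbolic orbits of general Hamiltonians on surfaces, is $\frac{2}{3\sqrt3}\frac{K}{\pi\lambda}+O(K^2)$.

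We do not prove that Theorem~\ref{logscale} is optimal, and we say nothing about $w_j=o(1/\log r_j)$. In that range $\kappa_j\to0$ even for $k_j=0$. The criterion of Theorem~\ref{threshold} would then assert QUE for the whole window, which is conjectured for hyperbolic surfaces in \cite{B2} and contains the conjecture of \cite{RS}.

The idea is that a window of width $w$ sees the classical dynamics over times of order $T=1/w$. The trajectories that follow the statistics $\nu_s$ near time $sT$ occupy a volume of about $\exp(-T\int I(\nu_s)ds)$, and they account for the same proportion of the window. A subspace cannot avoid them if its codimension is smaller than this, while it can be chosen to avoid them if its codimension is larger. To make this precise we work with operators in place of single wave packets, so that every estimate becomes the computation of a trace.

Several ingredients come from earlier work. The pigeonhole argument followed by correlation with a localized kernel is that of \cite{B1}. Time averaging near a closed orbit is used in \cite{FNDB,B2,EN}, and a shift of the center in \cite{B2,EN}. Anantharaman \cite{A} and Anantharaman--Rivi\`ere \cite{AR} used Kifer's large deviation estimates to bound the number of exceptional modes. Our random subspaces are in the spirit of Zelditch's random bases \cite{Ze}.

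\section{Microlocal Lifts and Traces}

We usually omit the index $j$, and all asymptotics are as $r\to\infty$. Throughout, $w$ is bounded and $w\gtrsim1/\log r$. We write
$$T=1/w,\qquad Z=T(P-r),\qquad U(t)=e^{-itP},\qquad \cN=c_Mwr^{n-1},$$
where $c_Mr^{n-1}$ is the density of eigenvalues of $P$ in Weyl's law. The orthogonal projections onto $S_w(r)$ and $\cS$ are $\Pi=\ind_{[-1,1]}(Z)$ and $\Pi_\cS$. For operators, $\|\cdot\|$ is the operator norm and $\|\cdot\|_2$ the Hilbert--Schmidt norm.

\subsection{Some Semiclassical Analysis on $M$}\label{calculus}

Fix $\chi\in C_c^\infty((\frac12,2))$ with $0\leq\chi\leq1$ and $\chi=1$ near $1$. For $a\in C(X)$, let $\Op(a)$ be the anti-Wick quantization of $\chi(|\xi|)a(x,\xi/|\xi|)$ with $\hbar=1/r$, defined in charts with a quadratic partition of unity. Then $\Op$ is a positive map, $\Op(1)\leq1$, and $\Op(1)=\chi(P/r)+O(r^{-1})$. Like every positive map on $C(X)$, it is completely positive: matrix symbols that are pointwise positive semidefinite give positive operators. The microlocal lift of a unit vector $\psi$ is the measure
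$$\mu_\psi(a)=\langle\Op(a)\psi,\psi\rangle.$$
Its limit points do not depend on the quantization, and agree with those of the lifts in \cite{B1}.

For $0<\delta<\frac12$, let $\Sigma_\delta$ be the class of $r$-dependent functions $b\in C^\infty(X)$ with $|\partial^\alpha b|\lesssim_\alpha r^{\delta|\alpha|}$. We use the following standard facts; see \cite{Zw}, \cite[Section 3]{DyG} and \cite{DG}. They hold uniformly for $b,b'$ in bounded subsets of $\Sigma_\delta$ and for $|t|\leq\epsilon_1\log r$, where $\epsilon_1=\epsilon_1(\delta,M)>0$.

\medskip
(A) {\em Products and Egorov's theorem.} In operator norm,
$$\Op(b)\Op(b')=\Op(bb')\chi(P/r)+O(r^{-\epsilon_1}).$$
For fixed $a\in C^\infty(X)$ we have $a\circ g^t\in\Sigma_\delta$ and
$$U(-t)\Op(a)U(t)=\Op(a\circ g^t)+O(r^{-\epsilon_1}).$$

(B) {\em Propagation of supports.} Modulo $O(r^{-\infty})$, conjugation by $U(t)$ transports the microsupport of $\Op(b)$ along the flow. In particular, if $d(\rho,g^t\rho)\geq r^{-\delta}$ on $\supp b$, then $\tr(U(t)\Op(b))=O(r^{-\infty})$. To deduce this, cut $b$ into pieces of diameter $r^{-\delta}/3$, each of which is moved off itself.

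(C) {\em Short-time trace formula.} There is $t_0>0$ such that, for $\Phi$ in a bounded set of Schwartz functions with $\supp\hat\Phi\subset(-t_0,t_0)$,
$$\tr\big(\Phi(P-r)\Op(b)\big)=c_Mr^{n-1}\Big(L(b)\int\Phi+O\big(r^{2\delta-1}L(\supp b)+r^{-\infty}\big)\Big).$$
This is the usual stationary phase expansion, in which each further power of $1/r$ costs at most two derivatives of $b$.
\medskip

By Weyl's law, $\phi(Z)$ has trace norm $O(r^{n-1})$ whenever $\phi$ is bounded and rapidly decreasing.

Call a Schwartz function {\bf band-limited} if its Fourier transform has compact support. Take a band-limited $\omega\geq\ind_{[-1,1]}$, with Fourier support as small as we like. Any bounded, rapidly decreasing $e$ is dominated in absolute value by the band-limited function
\begin{equation}\label{majorant}
\sum_{m\in\mathbb{Z}}\Big(\sup_{|x-m|\leq1}|e(x)|\Big)\,\omega(\cdot-m).
\end{equation}
It follows that a real, bounded, piecewise continuous, rapidly decreasing $\phi$ lies between band-limited functions $\phi_-\leq\phi\leq\phi_+$ with $\int(\phi_+-\phi_-)$ arbitrarily small. Indeed, first place $\phi$ between two Schwartz functions, then approximate these by band-limited functions in the Schwartz topology, and correct the errors using (\ref{majorant}).

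\subsection{A Trace Formula for Narrow Windows}

\begin{Lemma}\label{trace}
For each $0<\delta<\frac12$ there is $0<\epsilon_0\leq\epsilon_1$ with the following property. Let $b\in\Sigma_\delta$, and let $\phi$ range over a bounded set of Schwartz functions with $\supp\hat\phi\subset[-R,R]$, where $RT\leq\epsilon_0\log r$. Then
$$\tr\big(\phi(Z)\Op(b)\big)=\cN\Big(L(b)\int\phi+O\big(r^{-\epsilon_0}[L(\supp b)+r^{-\delta(2n-2)}]\big)\Big).$$
\end{Lemma}

{\em Proof:} Put $\Phi(x)=\phi(Tx)$, so that $\hat\Phi(t)=w\hat\phi(wt)$. Write $\Phi=\Phi_0+\Phi_1$, where $\hat\Phi_0=\vartheta\hat\Phi$ for a fixed $\vartheta\in C_c^\infty((-t_0,t_0))$ equal to $1$ on $[-t_0/2,t_0/2]$. The functions $\Phi_0/w$ are bounded in the Schwartz class and have integral $\int\phi$. So (C) applied to $\Phi_0$ gives the main term, with an admissible error.

For $\Phi_1$, fix $\delta<\delta'<\frac12$. Suppose that $d(\rho,g^t\rho)\leq r^{-\delta'}$ for some $t_0/2\leq|t|\leq\epsilon_0\log r$. By the Anosov closing lemma, $\rho$ is within $O(r^{-\delta'})$ of a closed orbit of length at most $\epsilon_0\log r+1$. These orbits have total length $O(r^{C_1\epsilon_0})$, with $C_1=C_1(M)$ (see \cite{FH} for both facts). Hence there is $q\in\Sigma_{\delta'}$ with $0\leq q\leq 1$, equal to $1$ at all such $\rho$, with
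$$L(\supp q)\lesssim r^{C_1\epsilon_0-\delta'(2n-2)}.$$
If $\epsilon_0\leq\epsilon_1(\delta')$, then (B) gives $\tr(\Phi_1(P-r)\Op(b(1-q)))=O(r^{-\infty})$. By (\ref{majorant}) we have $|\Phi_1|\leq\Omega$ for a fixed Schwartz function $\Omega$ with $\supp\hat\Omega\subset(-t_0,t_0)$. Computing the trace in an eigenbasis, and using positivity and (C), we get
$$\big|\tr(\Phi_1(P-r)\Op(bq))\big|\leq\|b\|_\infty\tr(\Omega(P-r)\Op(q))\lesssim r^{n-1+C_1\epsilon_0-\delta'(2n-2)}.$$
Since $r^{n-1}\lesssim\cN\log r$ and $\delta'>\delta$, this is admissible once $\epsilon_0$ is small. $\Box$

\medskip
Unless stated otherwise, $\epsilon_0$ now denotes the constant for $\delta=\frac14$. Fix band-limited $\phi_-\leq\ind_{[-1,1]}\leq\phi_+$ with $\int\phi_->0$, and choose $R_0\geq1$ so that $[-R_0,R_0]$ contains their Fourier supports. The constant in Theorem~\ref{threshold} is $K_0=R_0/\epsilon_0$. If $w\geq K_0/\log r$, then $T\leq\epsilon_0\log r$, and Lemma~\ref{trace} applied to $\phi_\pm$ gives
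\begin{equation}\label{count}
N\asymp\cN,\qquad\tr(\Pi\,\Op(q))\lesssim N\big(L(q)+r^{-\epsilon_0}\big)\quad\text{for }0\leq q\in\Sigma_{1/4}.
\end{equation}
If $T=o(\log r)$, the lemma applies to every fixed band-limited function, and so $N\sim2\cN$.

\subsection{From Operators to Quasimodes}

A {\bf state} on $\cS$ is an operator $\sigma\geq0$ of trace $1$ with range in $\cS$. For a nonzero Hilbert--Schmidt operator $Y$ we set
$$\mu_Y(a)=\frac{\tr(Y^*\Op(a)Y)}{\|Y\|_2^2}.$$
If the range of $Y$ lies in $\cS$, then $\mu_Y(a)=\tr(\sigma\Op(a))$ for the state $\sigma=YY^*/\|Y\|_2^2$, whose norm is $\|Y\|^2/\|Y\|_2^2$. The codimension of $\cS$ will enter through the inequality
\begin{equation}\label{codim}
\|\Pi Y\|_2^2-\|\Pi_\cS Y\|_2^2=\|(\Pi-\Pi_\cS)Y\|_2^2\leq k\|Y\|^2.
\end{equation}

\begin{Lemma}\label{vectors}
(i) If $\sigma$ is a state on $\cS$ and $\|\sigma\|\to0$, there are unit vectors $\psi\in\cS$ with $\mu_\psi(a)-\tr(\sigma\Op(a))\to0$ for all $a\in C(X)$.

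(ii) Let $Y'=\Pi_\cS Y$ satisfy $\|Y'\|_2^2\geq(m-o(1))\|Y\|_2^2$, with $m>0$. Suppose that $\mu_Y\to\nu$ and $\mu_{Y'}\to\mu$ along a subsequence, and that $\nu$ is carried by a Borel set $E$. Then $\mu(E)\geq m$.
\end{Lemma}

{\em Proof:} (i) Let $e_i$ be an orthonormal basis of $\cS$ with $\sigma e_i=p_ie_i$, and take $\psi=\sum\pm\sqrt{p_i}\,e_i$ with independent random signs. For self-adjoint $A$, the variable $\langle A\psi,\psi\rangle$ has mean $\tr(\sigma A)$ and variance at most
$$2\sum_{i,l}p_ip_l|\langle Ae_i,e_l\rangle|^2\leq2\|\sigma\|\|A\|^2.$$
Let $\{a_i\}_{i\geq1}$ be dense in the unit ball of $C(X,\mathbb{R})$. Then some choice of signs gives $\sum_i2^{-i}|\mu_\psi(a_i)-\tr(\sigma\Op(a_i))|^2\leq2\|\sigma\|$.

(ii) Let $0\leq a\leq1$ be continuous. In the Hilbert--Schmidt inner product,
$$\|Y'\|_2^2=\langle Y',Y\rangle=\langle\Op(a)Y',Y\rangle+\langle\Op(1-a)Y',Y\rangle+o(\|Y'\|_2\|Y\|_2).$$
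Apply Cauchy--Schwarz to the two positive forms, divide by $\|Y'\|_2\|Y\|_2$, and pass to the limit. This gives $\sqrt m\leq\sqrt{\mu(a)}+\sqrt{\nu(1-a)}$. Now let $a\to\ind_E$ in $L^1(\mu+\nu)$. $\Box$

\section{Microlocal Kernels}

Our kernels have the form
\begin{equation}\label{kernel}
Y=\hat f(Z)\,\Op(b)^{1/2},\qquad 0\leq b\leq1,
\end{equation}
so that $\|Y\|\leq\|\hat f\|_\infty$. Since $\hat f(Z)=\int f(s)e^{isrT}U(sT)\,ds$, the symbol $b$ selects initial conditions, and $f$ is a profile along their trajectories.

\begin{Lemma}\label{profile}
Assume $T=o(\log r)$. Let $b\in\Sigma_{1/4}$ satisfy $0\leq b\leq1$ and $L(b)\geq r^{-o(1)}$. Fix $f\in L^2(\mathbb{R})$ with $\hat f$ bounded, piecewise continuous and rapidly decreasing. Then
\begin{equation}\label{HS}
\|Y\|_2^2=2\pi\cN L(b)\big(\|f\|_2^2+o(1)\big).
\end{equation}
If $\|f\|_2=1$, then for each $a\in C^\infty(X)$
\begin{equation}\label{lift}
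\mu_Y(a)=\frac1{L(b)}\int_X b(\rho)\int_{\mathbb{R}}|f(s)|^2a(g^{sT}\rho)\,ds\,dL(\rho)+o(1).
\end{equation}
\end{Lemma}

{\em Proof:} Here the error in Lemma~\ref{trace} is $o(\cN L(b))$. Since $\|Y\|_2^2=\tr(|\hat f|^2(Z)\Op(b))$, we obtain (\ref{HS}) by placing $|\hat f|^2$ between band-limited functions.

For (\ref{lift}), suppose first that $f\in C_c^\infty$, and put $\phi_s(\xi)=e^{is\xi}\hat f(\xi)$. Expanding $\hat f(Z)^*=\int\overline{f(s)}e^{isZ}ds$ and using (A), we find
\begin{eqnarray*}
\tr(Y^*\Op(a)Y)&=&\int\overline{f(s)}\,\tr\big(\phi_s(Z)\Op(b)\,U(-sT)\Op(a)U(sT)\big)\,ds\\
&=&\int\overline{f(s)}\,\tr\big(\phi_s(Z)\Op(b\cdot a\circ g^{sT})\big)\,ds+O(r^{n-1-\epsilon_1}),
\end{eqnarray*}
because $\phi_s(Z)$ has trace norm $O(r^{n-1})$ and $(1-\chi(P/r))\phi_s(Z)$ has trace norm $O(r^{-\infty})$. As $\int\phi_s=2\pi f(s)$, Lemma~\ref{trace} gives (\ref{lift}).

A general $f$ can be approximated in $L^2$ by unit vectors $f_1\in C_c^\infty$. By (\ref{HS}) applied to $f-f_1$, this changes both sides of (\ref{lift}) by $O(\|f-f_1\|_2)+o(1)$. $\Box$

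\medskip
Near a closed geodesic we can follow the kernel for longer times. A {\bf tube cutoff of radius} $\varrho$ is a function $0\leq b\leq1$, supported within distance $\varrho$ of $\gamma$ and equal to $1$ within distance $\varrho/2$, with $|\partial^\alpha b|\lesssim_\alpha\varrho^{-|\alpha|}$. It satisfies $L(b)\asymp L(\supp b)\asymp\varrho^{2n-2}$. If $\varrho\geq r^{-\delta}$, then $b\in\Sigma_\delta$ and the error in Lemma~\ref{trace} is $o(\cN L(b))$.

\begin{Lemma}\label{tube}
Let $\lambda'$ exceed the largest Lyapunov exponent of $\gamma$, and fix $f\in C_c^\infty((-\ell/2,\ell/2))$. Let $b$ be a tube cutoff of radius $\varrho\geq r^{-\delta}$, where $\delta<\frac12$ and $\varrho\, e^{\lambda'\ell T/2}\to0$. Let $Y=\hat f(Z-y)\Op(b)^{1/2}$ with $y=O(1)$. Then $\tr(Y^*\Op(a)Y)=O(r^{-\infty})$ for every smooth $a$ vanishing near $\gamma$.
\end{Lemma}

{\em Proof:} It suffices to show that $\Op(a)U(t)\Op(b)=O(r^{-\infty})$ for $|t|\leq\ell T/2$. The Lyapunov spectrum is symmetric, so we can fix $t_1$ such that
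$$d(g^{\pm t_1}\rho,\gamma)\leq\tfrac14e^{\lambda't_1}d(\rho,\gamma)$$
for $\rho$ near $\gamma$. For $0\leq mt_1\leq\ell T/2$, let $b_m$ be a tube cutoff of radius $4e^{m\lambda't_1}\varrho$. These radii tend to $0$ uniformly, and the $b_m$ are bounded in $\Sigma_\delta$. Moreover $b_0=1$ near $\supp b$, and $b_{m+1}=1$ near $g^{\pm t_1}(\supp b_m)$.

Choose energy cutoffs $\chi_1=1$ near $\supp\chi$ and $\chi_2=1$ near $\supp\chi_1$, and let $0\leq B_m\leq1$ be the quantization of $b_m$ with $\chi_2$ in place of $\chi$. Propagation of supports for the fixed time $t_1$ gives
$$(1-B_{m+1})\chi_1(P/r)U(\pm t_1)B_m=O(r^{-\infty}),$$
uniformly in $m$. Also $(1-B_0)\Op(b)$ and $(1-\chi_1(P/r))\Op(b)$ are $O(r^{-\infty})$, and $\chi_1(P/r)$ commutes with $U(t)$. All these operators are contractions, so in an induction on $m$ the $O(\log r)$ errors simply add. Thus $(1-B_m)U(\pm mt_1)\Op(b)=O(r^{-\infty})$. Finally, $\Op(a)U(t')B_m=O(r^{-\infty})$ for $|t'|\leq t_1$. $\Box$

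\medskip
For Theorem~\ref{shrinking} the symbols come from large deviations. Given a real $a\in C^\infty(X)$, a real $u\in L^1(\mathbb{R})$ and $\kappa\geq0$, put
$$F_T=\int u(s)\,a\circ g^{sT}ds,\qquad H(u,a,\kappa)=\sup\Big\{\int u(s)\nu_s(a)\,ds:\int I(\nu_s)\,ds\leq\kappa\Big\}.$$
The following is a form of Kifer's large deviation principle for averaging \cite{K1,K2}. We include its derivation.

\begin{Lemma}\label{deviations}
Write $H=H(u,a,\kappa)$. For each $\epsilon>0$ there is $c>0$ such that for all large $T$
$$L\{F_T\geq H+\epsilon\}\leq e^{-(\kappa+c)T}$$
and, if $\kappa>0$,
$$L\{F_T\geq H-\epsilon\}\geq e^{-(\kappa-c)T}.$$
\end{Lemma}

{\em Proof:} Replacing $u$ by $u'$ changes $F_T$ and $H$ by at most $\|u-u'\|_1\|a\|_\infty$. Since also $L$ is invariant, we may assume that $u=\sum_{i=1}^mu_i\ind_{[(i-1)\tau,i\tau)}$. Let $\Pr$ denote topological pressure. We claim that for $z\in\mathbb{R}$
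\begin{equation}\label{pressure}
\lim_{T\to\infty}\frac1T\log\int_Xe^{zTF_T}dL=\tau\sum_{i=1}^m\Pr(zu_ia-J).
\end{equation}

We use three standard properties of the flow \cite{BR,FH}, valid for small fixed $\eta>0$ and H\"older $\varphi$. The Bowen ball $B_t(x,\eta)$ has volume $\asymp_\eta\exp(-\int_0^tJ(g^sx)ds)$. The integral $\int_0^t\varphi\circ g^sds$ varies by $O(1)$ on such a ball. And for a maximal $(t,\eta)$-separated set $E$,
$$\mathcal{Z}_t(\varphi):=\sum_{x\in E}\exp\int_0^t\varphi(g^sx)\,ds=e^{t(\Pr(\varphi)+o(1))}.$$
Take $t=\tau T$. As $(x_i)$ ranges over $E^m$, the sets $\bigcap_ig^{-(i-1)t}B_t(x_i,\eta)$ cover $X$, and each lies in a ball $B_{mt}(y,2\eta)$. So the integral in (\ref{pressure}) is $\lesssim\prod_i\mathcal{Z}_t(zu_ia-J)$. Conversely, the flow is mixing and Anosov, and so has the specification property. For each $(x_i)\in E^m$ there is thus an orbit that $\eta/5$-shadows the $m$ segments in turn, with gaps of a fixed length. The Bowen balls of radius $\eta/5$ around these orbits are disjoint, which gives the reverse inequality. This proves (\ref{pressure}).

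The right side of (\ref{pressure}) is differentiable in $z$, by uniqueness of equilibrium states for H\"older potentials. By the variational principle, it is the Legendre transform of
$$\mathcal{I}(x)=\min\Big\{\tau\sum I(\nu_i):\nu_i\in\cM,\ \tau\sum u_i\nu_i(a)=x\Big\},$$
which is convex, lower semicontinuous, and infinite outside a compact interval. By the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}, $F_T$ satisfies the large deviation principle with speed $T$ and rate $\mathcal{I}$.

Averaging $\nu_s$ over each step shows that $H=\max\{x:\mathcal{I}(x)\leq\kappa\}$. Hence $\inf_{x\geq H+\epsilon}\mathcal{I}(x)>\kappa$. Since $\mathcal{I}$ is convex and vanishes at $L(a)\int u$, for $\kappa>0$ we also have $\inf_{x>H-\epsilon}\mathcal{I}(x)<\kappa$. $\Box$

\medskip
We will need smooth versions of these sets. Truncating $u$ to a large interval changes $F_T$ by less than $\epsilon/8$, and gives a function with derivatives $O_\alpha(e^{O(|\alpha|T)})$. Compose it with a fixed cutoff function, and apply Lemma~\ref{deviations} with $\epsilon/4$. When $T\to\infty$ and $T=o(\log r)$, this yields $q,b\in\Sigma_{1/4}$ with values in $[0,1]$ such that
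\begin{eqnarray}
q=1\ \text{ where }F_T\geq H+\epsilon,&&L(q)\leq e^{-(\kappa+c)T},\label{q}\\
F_T\geq H-\epsilon\ \text{ on }\supp b,&&L(b)\geq e^{-(\kappa-c)T}\quad(\kappa>0).\label{b}
\end{eqnarray}
If $\supp u\subset[0,1]$, then by (A) the same holds whenever $T\to\infty$ and $T\leq\epsilon_0\log r$.

\section{Proof of Theorem~\ref{fixed}}

{\em Proof of (a):} Take a partition of unity $\{b_i\}$ on $X$, bounded in $\Sigma_{1/4}$, with supports of diameter $O(1/\log r)$ and with $L(b_i)\gtrsim(\log r)^{1-2n}$. We have $\sum L(b_i)=1$ and
$$\sum_i\tr(\Pi_\cS\Op(b_i))=\tr(\Pi_\cS\Op(1))=(\theta+o(1))N.$$
So one of these functions, call it $b$, satisfies
\begin{equation}\label{goodcell}
\tr(\Pi_\cS\Op(b))\geq(\theta-o(1))NL(b).
\end{equation}
Let $Y=\Pi\,\Op(b)^{1/2}$, which is (\ref{kernel}) with $\hat f=\ind_{[-1,1]}$, and let $Y'=\Pi_\cS Y$. By (\ref{HS}) we have $\|Y\|_2^2\sim NL(b)\to\infty$, and (\ref{goodcell}) says that $\|Y'\|_2^2\geq(\theta-o(1))\|Y\|_2^2$. Lemma~\ref{vectors}(i) gives unit vectors $\psi\in\cS$ with $\mu_\psi-\mu_{Y'}\to0$.

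Suppose $\mu_\psi\to\mu$ along a subsequence. Passing to a further subsequence, we may assume that $\supp b$ shrinks to a point $\rho$. By (\ref{lift}) and dominated convergence,
$$\mu_Y(a)\to\int_{\mathbb{R}}\frac{\sin^2s}{\pi s^2}\,a(g^{s/C}\rho)\,ds.$$
This measure is carried by the orbit of $\rho$. By Lemma~\ref{vectors}(ii), $\mu$ gives that orbit mass at least $\theta$.

Now suppose that $\cS$ is spanned by eigenfunctions, so that $\Pi_\cS$ commutes with $U(t)$. For fixed smooth real $b$ and fixed $t$, let $\bar b_t=\frac1t\int_0^tb\circ g^sds-L(b)$. By Egorov's theorem and positivity,
$$\big|\tr(\Pi_\cS\Op(b))-\theta NL(b)\big|\leq\tr(\Pi\,\Op(|\bar b_t|))+o(N)=N\big(L(|\bar b_t|)+o(1)\big).$$
By ergodicity $L(|\bar b_t|)\to0$ as $t\to\infty$, so (\ref{goodcell}) holds for every fixed bump function $b$. It therefore holds for bumps that shrink sufficiently slowly to any prescribed point $\rho$, and the argument above applies. $\Box$

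\medskip
{\em Proof of (b):} We use concentration of measure in the following form. Let $A$ be Hermitian on $\mathbb{C}^N$ with $\|A\|\leq1$, let $W$ be a subspace, and let $V$ be a Haar-random unitary. Then with probability at least $1-1/N$,
\begin{equation}\label{concentration}
\sup_{v\in W,\ \|v\|=1}\Big|\langle AVv,Vv\rangle-\frac{\tr A}N\Big|\lesssim\sqrt{\frac{\dim W+\log N}N},
\end{equation}
with an absolute constant. Indeed, for each $v$ a deviation of size $x$ has probability $O(e^{-cNx^2})$ by L\'evy's inequality \cite{MS}. The supremum is at most twice the maximum over a $\frac14$-net, and there is such a net with at most $9^{2\dim W}$ points.

Fix any $\cS^0\subset S_w(r)$ of codimension $k$, and put $\cS=V\cS^0$. Let $0\leq a\leq1$ be smooth and nonzero, and let $A=\Pi\,\Op(a)\Pi$, so that $\tr A/N\to L(a)$. Let $W$ be spanned by the eigenvectors of $A$ with eigenvalue greater than $L(a)^{1/2}$. Then
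$$A\leq L(a)^{1/2}+\Pi_W,\qquad\dim W\leq(L(a)^{1/2}+o(1))N.$$
Apply (\ref{concentration}) to the operator $\Pi_{\cS^0}$ and the unitary $V^{-1}$. This gives $\|\Pi_\cS\Pi_W\|^2\leq\theta+O(L(a)^{1/4})+o(1)$. So with probability at least $1-1/N$, all unit vectors $\psi\in\cS$ satisfy
$$\mu_\psi(a)\leq\theta+O(L(a)^{1/4})+o(1).$$
Choose $V$ so that this event occurs for the first $\lfloor\sqrt N\rfloor$ members of a dense sequence of such functions $a$. Every quantum limit $\mu$ then satisfies $\mu(a)\leq\theta+O(L(a)^{1/4})$ for all continuous $0\leq a\leq1$. By regularity, $\mu(E)\leq\theta$ whenever $L(E)=0$.

If $\theta=0$, apply (\ref{concentration}) instead to $A$ and $W=\cS^0$. It gives $\mu_\psi(a)\to L(a)$ uniformly over unit vectors of $\cS$, and choosing $V$ in the same way we obtain QUE. $\Box$

\section{Proof of Theorem~\ref{shrinking}}

In this section $T\to\infty$, $T=o(\log r)$ and $k+1=Ne^{-(\kappa+o(1))T}$. The compact convex set $\cM_\kappa$ is determined by its support function
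$$H_\kappa(a):=\max_{\mu\in\cM_\kappa}\mu(a)=\sup_{f\in PW,\ \|f\|_2=1}H(|f|^2,a,\kappa).$$

{\em Proof of (a):} Fix a smooth real $a$ and $\epsilon>0$. Choose a unit vector $f$ with $\hat f\in C_c^\infty((-1,1))$ and $H(|f|^2,a,\kappa)\geq H_\kappa(a)-\epsilon$. Take $b$ from (\ref{b}) with $u=|f|^2$, and form the kernel (\ref{kernel}). Then $Y=\Pi Y$, and Lemma~\ref{profile} gives
$$\|Y\|_2^2\gtrsim Ne^{-(\kappa-c)T},\qquad\mu_Y(a)\geq H_\kappa(a)-2\epsilon-o(1).$$
In particular $k+1=o(\|Y\|_2^2)$, so (\ref{codim}) shows that $\|Y-\Pi_\cS Y\|_2=o(\|Y\|_2)$. The state $\sigma$ on $\cS$ defined by $\Pi_\cS Y$ therefore satisfies
\begin{equation}\label{onedirection}
\|\sigma\|\to0,\qquad\tr(\sigma\Op(a))\geq H_\kappa(a)-2\epsilon-o(1).
\end{equation}

Now let $\mu\in\cM_\kappa$, and fix smooth real $a_1,\dots,a_m$ and $\eta>0$. Let $\mathcal{C}_j\subset\mathbb{R}^m$ be the set of vectors $(\tr(\sigma\Op(a_i)))_i$, where $\sigma$ ranges over the states on $\cS_j$ with $\|\sigma\|\leq\eta$. It is compact and convex, and nonempty for large $j$. We claim that its distance from $(\mu(a_i))_i$ is at most $\eta$ for large $j$.

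If not, then along a subsequence some unit vector of $\mathbb{R}^m$ separates this point from $\mathcal{C}_j$ with margin $\eta$. We may assume that these unit vectors converge, to $(z_i)$ say. With $a=\sum z_ia_i$, all the states in question then satisfy
$$\tr(\sigma\Op(a))\leq\mu(a)-\eta+o(1)\leq H_\kappa(a)-\eta+o(1).$$
This contradicts (\ref{onedirection}) for $\epsilon<\eta/2$, and proves the claim.

Let the $a_i$ run through a dense sequence, and let $m\to\infty$ and $\eta\to0$ slowly with $j$. We obtain states with $\|\sigma\|\to0$ and $\tr(\sigma\Op(\cdot))\to\mu$, and Lemma~\ref{vectors}(i) finishes the proof. $\Box$

\medskip
{\em Proof of (b):} Fix a smooth $0\leq a\leq1$ and $0<\epsilon<1$. We will find a subspace of $S_w(r)$ of codimension $o(k+1)$ whose unit vectors satisfy
\begin{equation}\label{goal}
\mu_\psi(a)\leq H_\kappa(a)+7\epsilon+o(1)
\end{equation}
uniformly. This is enough. Indeed, intersect a slowly growing number of these subspaces, with $(a,\epsilon)$ running through a countable dense family, and then pass to a subspace of codimension exactly $k$. Its quantum limits satisfy $\mu(a)\leq H_\kappa(a)$ for all continuous $0\leq a\leq 1$, and hence for all real $a\in C(X)$. So they lie in $\cM_\kappa$ by Hahn--Banach, and by (a) they exhaust it.

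The first step is to regard $\psi$ as a band-limited function of time. Put $T'=(1-\epsilon)T$ and $Z'=(1-\epsilon)Z$. Fix a unit vector $\zeta\in L^2(\mathbb{R})$ with $\supp\hat\zeta\subset[-\epsilon,\epsilon]$. For a unit vector $\psi\in S_w(r)$, define
$$\Psi(s)=\zeta(s)e^{isZ'}\psi,$$
a unit vector of $L^2(\mathbb{R};L^2(M))$. Writing $A(t)=U(-t)\Op(a)U(t)$, we have the exact identity
\begin{equation}\label{identity}
\mu_\psi(a)=\int\langle A(sT')\Psi(s),\Psi(s)\rangle\,ds.
\end{equation}

The functions $v_\xi(s)=\zeta(s)e^{is\xi}$ with $|\xi|\leq1-\epsilon$ form a compact subset of $PW$. Choose a finite-dimensional space $\mathcal{V}\subset PW$ within distance $\epsilon$ of each of them, and an orthonormal basis $f_1,\dots,f_d$ of $\mathcal{V}$. These choices do not depend on $r$. Let $G_i$ be the function $\xi\mapsto\langle v_\xi,f_i\rangle$ of the operator $Z'$, multiplied by $\Pi$. By Bessel's inequality,
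$$\sum_i G_i^*G_i=\sum_i G_iG_i^*\leq\Pi.$$
Expanding $\psi$ in eigenfunctions shows that $\Psi$ is within $\epsilon$ of $\sum_if_i(s)G_i\psi$. Substitute this into (\ref{identity}), and apply Egorov's theorem for each $s$, together with dominated convergence. We get, uniformly in $\psi$,
\begin{equation}\label{matrix}
\mu_\psi(a)\leq\sum_{i,l}\langle\Op(a_{li})G_i\psi,G_l\psi\rangle+2\epsilon+o(1),\qquad a_{li}=\int f_i\overline{f_l}\;a\circ g^{sT'}ds.
\end{equation}

The second step is to bound this matrix symbol. At a point $\rho$, the matrix $(a_{li}(\rho))$ represents the quadratic form
$$f\mapsto\int|f(s)|^2a(g^{sT'}\rho)\,ds$$
on $\mathcal{V}$, which has norm at most $1$. Fix a finite $\epsilon$-net in the unit sphere of $\mathcal{V}$, and put $\kappa'=\kappa/(1-\epsilon)$. For each $f$ in the net take the symbol (\ref{q}) associated with $|f|^2$, $\kappa'$ and $T'$, and let $q$ be the sum of these symbols. Since $\kappa'T'=\kappa T$, there is $c>0$ such that
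$$L(q)\lesssim e^{-(\kappa+c)T},\qquad(a_{li}(\rho))\leq H_{\kappa'}(a)+3\epsilon+q(\rho)\quad\text{for all }\rho.$$
Replacing $\nu_s$ by $(1-\epsilon)\nu_s+\epsilon L$ shows that $H_{\kappa'}(a)\leq H_\kappa(a)+\epsilon$. So (\ref{matrix}) and complete positivity give
$$\mu_\psi(a)\leq H_\kappa(a)+6\epsilon+\langle Q\psi,\psi\rangle+o(1),\qquad Q=\sum_iG_i^*\Op(q)G_i\geq0.$$
Finally, by (\ref{count}) and $T=o(\log r)$,
$$\tr Q\leq\tr(\Pi\,\Op(q))\lesssim N\big(e^{-(\kappa+c)T}+r^{-\epsilon_0}\big)=o(k+1).$$
Thus $Q$ has $o(k+1)$ eigenvalues greater than $\epsilon$, and (\ref{goal}) holds on the orthogonal complement of the corresponding eigenvectors. $\Box$

\medskip
{\em Proof of (c):} Put $\ell=\kappa/\lambda_\gamma$. In (\ref{generators}), take $\nu_s=\nu_\gamma$ for $|s|\leq\ell/2$ and $\nu_s=L$ otherwise, and let $f$ be the maximizer defining $\Lambda(\ell)$. This shows that
$$\Lambda(\ell)\nu_\gamma+(1-\Lambda(\ell))L\in\cM_\kappa.$$

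For the upper bound, note that $I(\nu)\geq\lambda_\gamma\nu(\gamma)$ on $\cM$, since $I$ is affine and non-negative. Let continuous functions $0\leq a_i\leq1$ decrease to $\ind_\gamma$. The upper semicontinuous functions $\nu(a_i)-I(\nu)/\lambda_\gamma$ on the compact set $\cM$ decrease to a non-positive limit. Given $\epsilon>0$, some $a=a_i$ therefore satisfies $\nu(a)\leq I(\nu)/\lambda_\gamma+\epsilon$ for all $\nu\in\cM$.

For a measure $\mu$ of the form (\ref{generators}), the function $p(s)=(\nu_s(a)-\epsilon)_+$ then has $0\leq p\leq1$ and $\int p\leq\ell$. Hence
$$\mu(a)\leq\epsilon+\int|f|^2p\leq\epsilon+\sup_{|E|=\ell}\int_E|f|^2.$$
By \cite[Theorem 1.1]{AS}, a unit vector $f\in PW$ satisfies $\int_E|f|^2\leq\Lambda(|E|)$ for every measurable $E\subset\mathbb{R}$ of finite measure. So $\mu(a)\leq\Lambda(\ell)+\epsilon$. This inequality passes to the closed convex hull, and $\mu(\gamma)\leq\mu(a)$. $\Box$

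\section{Proofs of Theorems~\ref{threshold} and \ref{logscale}}

{\em Proof of Theorem~\ref{threshold}:} Fix a metric for the weak-* topology, and let $D_j$ be the infimum, over subspaces of codimension $k_j$, of $\sup_\psi\mathrm{dist}(\mu_\psi,L)$. Subspaces satisfying QUE exist exactly when $D_j\to0$. To prove that this is equivalent to $\kappa_j\to0$ we may pass to subsequences. So we may assume that $w_j$ and $k_j/N_j$ converge, and that either $\kappa_j\to0$ or $\kappa_j\geq\kappa>0$. If $\lim w_j>0$, then $\kappa_j\to0$ is equivalent to $\theta=0$, and Theorem~\ref{fixed} applies. From now on $w\to0$, and we recall that $T\leq\epsilon_0\log r$.

Suppose first that $\kappa_j\to0$. Fix a smooth $0\leq a\leq1$ and $0<\epsilon<1$, and let $u=\epsilon^{-1}\ind_{[0,\epsilon]}$. A unit vector $\psi\in S_w(r)$ satisfies $\|e^{-isZ}\psi-\psi\|\leq\epsilon$ for $0\leq s\leq\epsilon$. So by Egorov's theorem, $\mu_\psi(a)\leq\mu_\psi(F_T)+2\epsilon+o(1)$. Since $H(u,a,0)=L(a)$, the symbol (\ref{q}) with $\kappa=0$ gives
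$$\mu_\psi(a)\leq L(a)+3\epsilon+\langle\Op(q)\psi,\psi\rangle+o(1).$$
By (\ref{count}) and $r^{-\epsilon_0}\leq e^{-T}$,
$$\tr(\Pi\,\Op(q))\lesssim N(e^{-cT}+e^{-T})=o(Ne^{-\kappa_jT})=o(k+1).$$
Hence $\mu_\psi(a)\leq L(a)+4\epsilon+o(1)$ on a subspace of codimension $o(k+1)$. Intersecting these subspaces as in the proof of Theorem~\ref{shrinking}(b), we obtain subspaces of codimension $k$ whose quantum limits satisfy $\mu\leq L$. Both are probability measures, so $\mu=L$.

Suppose next that $\kappa_j\geq\kappa>0$ for large $j$. We prove the last assertion of the theorem, which also rules out QUE. Given $\gamma$, take $\lambda'$ as in Lemma~\ref{tube}, and choose $0<\ell\leq1$ with
$$(2n-2)\lambda'\ell<\kappa,\qquad\lambda'\ell\epsilon_0\leq\tfrac14.$$
Let $b$ be a tube cutoff of radius $\varrho=e^{-\lambda'\ell T}\geq r^{-1/4}$. Then $k+1\leq Ne^{-\kappa T}=o(\cN L(b))$. Take $0\leq f\in C_c^\infty((-\ell/2,\ell/2))$ with $\int f=1$, so that $|\hat f|^2\geq\frac12$ on $[-1,1]$, and form the kernel (\ref{kernel}). Lemma~\ref{trace} applies to $|\hat f|^2$ and to $\phi_-$, and gives
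$$\|Y\|_2^2\asymp\cN L(b),\qquad\|\Pi Y\|_2^2\geq\tfrac12\tr(\phi_-(Z)\Op(b))\gtrsim\cN L(b).$$
By (\ref{codim}), $\|\Pi_\cS Y\|_2^2\gtrsim\|Y\|_2^2\to\infty$. All limit points of $\mu_Y$ are carried by $\gamma$, by Lemma~\ref{tube}. The two parts of Lemma~\ref{vectors} now give the required vectors. $\Box$

\medskip
{\em Proof of Theorem~\ref{logscale}:} We may assume that $m:=\Lambda(K\beta/\lambda)-\epsilon$ is positive. The number $\Lambda(\ell)$ is the squared norm of a product of two projections, and is unchanged when their order is reversed. So we can choose $\ell<K\beta/\lambda$ and $f\in C_c^\infty((-\ell/2,\ell/2))$ with
$$\int|\hat f|^2=1,\qquad m_1:=\int_{-1}^1|\hat f|^2>m.$$
Choose $\lambda'>\lambda$ and $\delta$ with $\lambda'\ell/(2K)<\delta<\beta/2$, and let $b$ be a tube cutoff of radius $r^{-\delta}$. Since $T=K^{-1}\log r$, the hypotheses of Lemma~\ref{tube} hold. Moreover
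\begin{equation}\label{room}
r^{(n-1)(1-\beta)}=o(\cN L(b)),\qquad\text{since}\quad\cN L(b)\asymp\frac{r^{(n-1)(1-2\delta)}}{\log r}.
\end{equation}

The times involved may now be too long for Lemma~\ref{trace}, but averaging over the center removes this difficulty. Put $Y_y=\hat f(Z-y)\Op(b)^{1/2}$, and let $\Pi_y=\ind_{[-1,1]}(Z-y)$ be the projection onto $S_w(r+yw)$. Consider
$$D(y)=\|\Pi_yY_y\|_2^2-m\|Y_y\|_2^2=\tr\big(\varphi(Z-y)\Op(b)\big),\qquad\varphi=(\ind_{[-1,1]}-m)|\hat f|^2.$$
Let $\epsilon_0$ now be the constant of Lemma~\ref{trace} for our $\delta$. Fix a Schwartz function $\omega\geq0$ with $\int\omega=1$ and $\supp\hat\omega\subset[-\epsilon_0K,\epsilon_0K]$. The lemma applies to $\omega*\varphi$ and to $(y^2\omega)*|\hat f|^2$. As $|D(y)|\leq\|Y_y\|_2^2$, it gives
$$\int\omega(y)D(y)\,dy=(m_1-m+o(1))\cN L(b),\qquad\int y^2\omega(y)|D(y)|\,dy\lesssim\cN L(b).$$
By the second estimate, the range $|y|>R$ contributes $O(R^{-2}\cN L(b))$ to the first integral. Thus, for a large fixed $R$ and all large $r$, there is $|y|\leq R$ with
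$$D(y)\geq\tfrac12(m_1-m)\cN L(b).$$
Set $r'=r+yw$. Let $\cS\subset S_w(r')$ have codimension at most $r^{(n-1)(1-\beta)}$. By (\ref{codim}) and (\ref{room}), for large $r$
$$\|\Pi_\cS Y_y\|_2^2\geq m\|Y_y\|_2^2+\tfrac14(m_1-m)\cN L(b),$$
which tends to infinity. By Lemma~\ref{tube}, every limit point of $\mu_{Y_y}$ is carried by $\gamma$. Lemma~\ref{vectors} then provides unit vectors of $\cS$ all of whose limit measures give $\gamma$ mass at least $m$. $\Box$

\end{document}
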